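\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}

\newtheorem{prop}{Proposition}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\RML}{R^{\mathrm{ML}}_n}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Global Minimaxity of Log-Polynomial Density Deconvolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wager showed that Efron's log-polynomial maximum likelihood method for Gaussian
deconvolution is nearly minimax in Kullback--Leibler loss over
$n^{-1/2}$-perturbations of a Gaussian density. We prove minimaxity over
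neighborhoods of every size, including fixed ones, of any density that is bounded
above and below on an interval. Over Sobolev-type classes the method attains the
exact minimax constant, with a degree chosen from the data. Over analytic classes
it attains the minimax rate, and for shrinking neighborhoods we identify its
worst-case inefficiency exactly and show that it is below $2.6$. The main tool is
a universality theorem: for every such density, the most stable exponential
family is asymptotically the polynomial one.
\end{abstract}

\section{Introduction}

Consider $n$ independent observations
\begin{equation}\label{eq:model}
X_i=\mu_i+\varepsilon_i,\qquad \mu_i\sim g,\qquad
\varepsilon_i\sim\mathcal N(0,1),
\end{equation}
where the noise is independent of the $\mu_i$ and the density $g$ is to be
estimated. The classical theory of this problem concerns kernel estimators and
squared error \citep{CH,Fan,Efr}. \citet{Efron14,Efron16} proposed instead to
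maximize the likelihood of the $X_i$ over an exponential family for $g$.

\citet{Wager} gave this proposal a decision-theoretic basis. He takes $g$ to be a
Gaussian carrier tilted by $\exp(\tau/\sqrt n)$, with $\tau$ in a Hermite
ellipsoid. His Theorem~6 states that, for large ellipsoids, maximum likelihood
with a polynomial log-density is within a constant factor of the minimax
Kullback--Leibler (KL) risk. The factor depends on the carrier and the ellipsoid,
and so does the degree. The theorem is also local: it says nothing about any fixed
$g$ other than the carrier. Wager notes that its link with the global theory is
only heuristic.

This paper supplies a global theory for the same estimator. On a bounded interval
we allow any carrier that is bounded above and below, and any radius between
$n^{-1/2}$ and a constant. Maximum likelihood is within a constant factor of
minimax on this whole range. For ellipsoids of Sobolev type the factor tends to
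one once the radius is large compared with $n^{-1/2}$, and at a fixed radius a
likelihood ratio test selects a degree that achieves this. For geometric
ellipsoids of shrinking radius we find the best possible factor, which is below
$2.6$ and does not depend on the carrier. In Wager's own limit experiment we also
replace his factor by $3.5$, for all values of the parameters.

The obstacle is that the likelihood is not concave in the natural parameters, and
that polynomials do not diagonalize the problem at a non-Gaussian $g$. We show
that they do so asymptotically, and we use total positivity to rule out distant
maxima of the likelihood.

\subsection{Theoretical Setup: Global Deconvolution}\label{sec:setup}

Fix $\Omega=[-M,M]$, and let $\cD_B$ be the set of densities on $\Omega$ with
$|\log g|\le B$. The carrier $g_0$ is any member of some $\cD_B$. We write
$\varphi$ for the standard Gaussian density and $f=\varphi*g$ for the density of
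$X_i$. The model of degree $p$ is
\[
\cM_p=\Big\{g_0e^{Q}:\ Q\text{ a polynomial},\ \deg Q\le p,\
\textstyle\int g_0e^Q=1\Big\}.
\]
Let $\hat g_p$ be a measurably chosen global maximizer over $\cM_p$ of the
likelihood of $X_1,\dots,X_n$. No penalty or constraint is used. To keep the risk
finite, we set $\hat g_p=g_0$ if there is no maximizer or if the maximizer falls
below $g_0/n$ somewhere. The loss is $\KL(g,\hat g)=\int g\log(g/\hat g)$.

Let $P_0,P_1,\dots$ be the orthonormal polynomials of $g_0$. For
$\tau=\sum_j\gamma_jP_j$ put
\[
g_\tau\propto g_0e^{\tau},\qquad
\|\tau\|_a^2=\sum_{j\ge1}a_j^2\gamma_j^2,
\]
where the weights satisfy
\begin{equation}\label{eq:weights}
0<a_1\le a_2\le\cdots,\qquad \sum_j j/a_j^2<\infty,\qquad
a_{j+1}/a_j\to\kappa\in[1,\infty).
\end{equation}
Examples are the Sobolev weights $a_j=j^s$ with $s>1$ and the geometric weights
$a_j=\kappa^j$ with $\kappa>1$. Our parameter set is
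$\{g_\tau:\|\tau\|_a\le\rho\}$. Wager's setting corresponds to geometric weights,
a Gaussian carrier, $\sqrt n\rho$ fixed, and $M\to\infty$ after $n\to\infty$. For
a truncated Gaussian carrier, each $P_j$ tends to the corresponding Hermite
polynomial as $M\to\infty$.

Section~\ref{sec:stable} contains the universality theorem and
Section~\ref{sec:minimax} the minimax results. Section~\ref{sec:local} compares
them with the local theory. Proofs are collected in the appendix.

The closest global results concern other estimators. \citet{BS} analyzed growing
exponential families without noise, and our use of sup-norm bounds for polynomials
follows theirs. \citet{KC} and \citet{BVB} obtained KL rates in deconvolution by
matching moments, which avoids the likelihood of the $X_i$. Rates in powers of
$\log\log n/\log n$ for compactly supported mixing densities are known from
\citet{Hen} and \citet{Mei}, and \citet{BT} found sharp constants for kernel
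estimators when the bias dominates. Recent likelihood results by \citet{KS} and
\citet{DFPP} give rates when $g$ is itself a Gaussian mixture, while \citet{CW}
and \citet{HM} treat the estimation of $f$. We know of no earlier global minimax
theorem for $\hat g_p$.

\paragraph{Remark: Bounded Support}
The noise in \eqref{eq:model} is not wrapped around $\Omega$; only $g$ is confined
to the interval. Some confinement is necessary, because on the whole line the
minimax risk over a Hermite ellipsoid is infinite
(Proposition~\ref{prop:line}).

\section{The Most Stable Family for a General Carrier}\label{sec:stable}

Fix $g\in\cD_B$. We write $\|\cdot\|$ for the norm of $L^2(g)$ or $L^2(f)$,
according to the variable. The operator $Kh(x)=\E[h(\mu)\mid X=x]$ from $L^2(g)$
to $L^2(f)$ is injective and Hilbert--Schmidt. Denote its singular system by
\[
KT_j=\sqrt{\lambda_j}\,U_j,\qquad 1=\lambda_0\ge\lambda_1\ge\cdots>0,\qquad
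T_0=1.
\]
As in Theorem~3 of \citet{Wager}, $T_1,\dots,T_p$ generate the most stable
$p$-parameter family at $g$, and $\lambda_p=\lambda_p(g)$ is its relative
efficiency. For a Gaussian carrier on the line the $T_j$ are polynomials. The next
result says that this is nearly true for every $g\in\cD_B$. Let $E_p$ and $\Pi_p$
be the orthogonal projections in $L^2(g)$ onto the span of $T_0,\dots,T_p$ and
onto the polynomials of degree at most $p$.

\begin{theo}\label{th:spec}
There is $C=C(M,B)$ such that, for all $g\in\cD_B$ and $p\ge1$,
\[
\|E_p-\Pi_p\|\le Cp^{-1/4},\qquad
\frac{\lambda_{p+1}}{\lambda_p}\le Cp^{-1/4},\qquad
\frac{C^{-p}}{p!}\le\lambda_p\le\frac{C^p}{p!}.
\]
Moreover, $\det[T_j(\mu_i)]_{i,j=0}^p$ has a constant strict sign on
$\mu_0<\dots<\mu_p$.
\end{theo}

The most stable family depends on the unknown $g$, but its polynomial
approximation does not. This is why one model can be efficient at all $g$ at once.

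\section{Adaptive Global Minimaxity}\label{sec:minimax}

For $n\ge2$, let $\bar p_n$ be the largest $p$ with $n\lambda_p(g_0)\ge\log^5n$,
or $0$ if there is none. Larger degrees will not be needed. We compare
\[
\RML(\rho)=\min_{p\le\bar p_n}\sup_{\|\tau\|_a\le\rho}\E\KL(g_\tau,\hat g_p),
\qquad
R_n^*(\rho)=\inf_{\hat g}\sup_{\|\tau\|_a\le\rho}\E\KL(g_\tau,\hat g),
\]
where the infimum is over all estimators. The comparison involves a scalar
problem. With $\xi\sim\mathcal N(0,1)$, define
\begin{align*}
r_\kappa(v)&=\inf_\delta\sup_{|\theta|\le1}
\Big\{\E\big(\delta(\theta+\sqrt v\,\xi)-\theta\big)^2
+\frac{1-\theta^2}{\kappa^2}\Big\},\\
F(\kappa)&=\sup_{v>0}\frac{\min\{1,\,v+\kappa^{-2}\}}{r_\kappa(v)}.
\end{align*}
We also need
\begin{align*}
\omega(\rho)&=\sup_{\|\tau\|_a\le\rho}(\max\tau-\min\tau)=\rho\,\omega(1),\\
\Lambda(\rho)&=\sup_{\|\tau\|_a\le\rho}
(\rho^2-\|\tau\|_a^2)\,\|g_\tau/g_0\|_\infty ,
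\end{align*}
both finite by \eqref{eq:weights}. For radii $\rho_n$, put
\begin{equation}\label{eq:k}
V_j=\frac1{n\lambda_j(g_0)},\qquad \beta_j=\frac{\rho_n^2}{a_j^2},\qquad
x_j=\frac{V_j}{\beta_j},
\end{equation}
and let $k=k_n$ minimize $|\log x_j|$ over $j\ge1$.

\begin{theo}\label{th:main}
Assume \eqref{eq:weights}. For every $\rho_0$, the ratio
$\RML(\rho)/R_n^*(\rho)$ is bounded over all $n\ge2$ and $0<\rho\le\rho_0$.
More precisely, let $\rho_n\to\rho\in[0,\infty)$ with $n\rho_n^2\to\infty$.
\begin{enumerate}
\item[(i)] We have $F(\kappa)\le\min\{\kappa^2,2.6\}$ and
\[
\limsup_{n\to\infty}\frac{\RML(\rho_n)}{R_n^*(\rho_n)}
\le e^{\omega(\rho)}F(\kappa).
\]
In particular, the bound is $F(\kappa)$ for all shrinking neighborhoods.
\item[(ii)] The constant $F(\kappa)$ is optimal for every carrier and all weights.
For each $\epsilon>0$ there are such radii $\rho_n\to0$ along which the ratio is
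eventually at least $F(\kappa)-\epsilon$.
\item[(iii)] If $\kappa=1$, the ratio tends to $1$ for every $\rho$. If also
$\rho>0$, then
\[
\RML(\rho_n)\sim R_n^*(\rho_n)\sim\frac{\Lambda(\rho)}{2a_k^2},\qquad
k\sim\frac{\log n}{\log\log n}.
\]
\end{enumerate}
\end{theo}

For Sobolev weights and a fixed radius, the minimax risk is therefore asymptotic
to $\frac12\Lambda(\rho)(\log\log n/\log n)^{2s}$, and maximum likelihood attains
it.

The degree can be chosen without knowing $a$ or $\rho$. Let $\hat p$ be the least
$p$ for which the supremum of the log-likelihood over $\cM_p$ is within $\log^3n$
of its supremum over all densities on $\Omega$. Such a $p$ exists because
$\bigcup_p\cM_p$ is $L^1$-dense among these densities.

\begin{theo}\label{th:adapt}
Assume \eqref{eq:weights} and fix $\rho>0$. Then
$\sup_{\|\tau\|_a\le\rho}\E\KL(g_\tau,\hat g_{\hat p})$ is $O(R_n^*(\rho))$. If
$\kappa=1$, it is $(1+o(1))R_n^*(\rho)$.
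\end{theo}

\subsection{The Risk of Maximum Likelihood}

Both theorems rest on an exact first-order expansion of the risk at an arbitrary
$g$. Its bias term is the ordinary polynomial approximation error, so the noise
enters only through the variance.

\begin{theo}\label{th:risk}
Let $g=g_n\in\cD_B$ and $p=p_n\to\infty$. Put
\[
\tau=\log(g/g_0),\qquad b=b_p=\|(I-\Pi_p)\tau\|,\qquad V=1/(n\lambda_p(g)).
\]
Suppose that $p^2V\log^2n\to0$, and that
$\|\tau-Q_n\|_\infty+p\|\tau-Q_n\|\to0$ for some polynomials $Q_n$ of degree at
most $p$. Then the likelihood has a global maximum on $\cM_p$ with probability
$1-O(n^{-2})$, and
\[
\E\KL(g,\hat g_p)=\big(\tfrac12+o(1)\big)(b^2+V).
\]
\end{theo}

The proof uses two lemmas. Write a candidate density as $g(1+h)$. Its average
log-likelihood ratio against $g$ is $\ell(h)=\Pn\log(1+Kh)$, where $\Pn$ is the
empirical measure. The first lemma says that $\ell$ is uniformly close to a
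quadratic. Put $L=\log^2n/n$.

\begin{lemm}\label{lem:lik}
For $g\in\cD_B$ there is an event $\cA$ with $\mathbb P(\cA^c)\le Cn^{-2}$ on
which the following hold for all $h$ with $\int hg=0$ and $\int|h|g\le2$. Here
$\delta=\|Kh\|$, and $C,c>0$ depend only on $M$ and $B$.
\begin{enumerate}
\item[(a)] $|\Pn Kh|\le C\sqrt L\,(\delta+n^{-1/2})$.
\item[(b)] If $h\ge-1$ and $\delta\le1$, then
$\ell(h)-\Pn Kh+\delta^2/2\le C(\delta^2+1/n)^{5/4}$. If moreover $h\ge-1/2$, the
same bound holds in absolute value.
\item[(c)] If $h\ge-1$, then $\ell(h)\le CL-c\min\{\delta^2,1\}$.
\end{enumerate}
In addition, $\int U_j^4f\le C\lambda_j^{-1/10}$ for all $j$.
\end{lemm}

The second lemma says that the first $p$ singular moments identify a member of the
model. Its uniqueness statement is global.

\begin{lemm}\label{lem:match}
Let $g\in\cD_B$, let $w$ be bounded, and let $z=E_pz$. Put $s=\|w\|+\|z\|$ and
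$\epsilon=\|w\|_\infty+ps+p^{-1/4}$. If $\epsilon$ is below a constant depending
on $M$ and $B$, there is exactly one polynomial $Q$ of degree at most $p$ for
which $h=e^{w+Q}-1$ satisfies $E_ph=z$. Furthermore, $\|h\|_\infty\le C\epsilon$
and
\[
\|Q-z+\Pi_pw\|+\|h-z-(I-\Pi_p)w\|\le C\epsilon s .
\]
\end{lemm}

\section{Comparison with the Local Theory}\label{sec:local}

\subsection{A Universal Constant in the Local Limit}

Lemmas 8 and 9 of \citet{Wager} reduce his problem to estimating $\gamma$, under
squared error, from independent observations
\begin{equation}\label{eq:seq}
Y_j\sim\mathcal N(\gamma_j,v_j),\qquad \sum_j\gamma_j^2/\beta_j\le1.
\end{equation}
There $v_j=(1+\sigma^{-2})^j$ and $\beta_j=C^2\kappa^{-2j}$, where $\sigma^2$ is
the variance of the carrier and $C$ is the radius. Maximum likelihood of degree
$p$ becomes truncation after $p$ terms.

\begin{prop}\label{prop:seq}
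In \eqref{eq:seq}, for arbitrary $v_j>0$ and $\beta_j\downarrow0$, the best
truncation risk $\inf_{p\ge0}(v_1+\dots+v_p+\beta_{p+1})$ is at most $3.5$ times
the minimax risk. No constant below $2.86$ works, even for Wager's $v_j$ and
$\beta_j$.
\end{prop}

This covers every $\sigma$, $\kappa$ and $C$, with no condition that $C$ be large.
The general constants we know of are $4.44$ for equal variances \citep{DLM} and
$4.84$ for unequal ones \citep{DM}.

The factor printed in Wager's Theorem~6 is below $1.87$ at $\sigma=1$, $\kappa=2$.
That value is too small, because the exponent in his $\alpha_{\sigma,\kappa}$ is
twice the one his proof produces. Indeed, for $C^2$ just above $8^m$ his degree is
$m$, with risk asymptotic to $\frac942^m$. The linear rule with weights
$(1-2^j/u)_+$, where $u=\frac{45}{28}2^m$, has risk at most
$\sum_j2^j(1-2^j/u)_+^2+C^2/u^2\sim\frac{158}{135}2^m$. The ratio exceeds $1.92$.

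\subsection{Hermite Ellipsoids of Fixed Radius}

Let $H_j$ be the orthonormal Hermite polynomials of $\varphi$. Fix
$\sigma,\rho>0$ and $\kappa>1$, and let $\mathcal H$ consist of the functions
$\tau=\text{const}+\sum_{j\ge1}\gamma_jH_j(\cdot/\sigma)$ with
$\sum_j\kappa^{2j}\gamma_j^2\le\rho^2$. This is Wager's ellipsoid without the
factor $n^{-1/2}$. Extrapolating the local theory would suggest a rate whose
exponent depends on $\sigma$ and $\kappa$. That is not what happens, either on an
interval or on the line.

\begin{prop}\label{prop:herm}
On $\Omega$, the minimax KL risk over $\{g_\tau:\tau\in\mathcal H\}$ is
$n^{-1/2+o(1)}$. It is attained, up to a factor $n^{o(1)}$, by $\hat g_p$ with
$p\sim\log n/(2\log\log n)$.
\end{prop}

\begin{prop}\label{prop:line}
On $\mathbb R$, the minimax KL risk over the densities proportional to
$\varphi(\cdot/\sigma)e^\tau$, $\tau\in\mathcal H$, is infinite for every $n$ and
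every $\rho>0$.
\end{prop}

\section{Discussion}

On an interval, each additional degree costs an unbounded factor in variance. At
most one coefficient of $\log g$ is therefore on the edge of detectability. Lower
coefficients are essentially known, and higher ones are invisible. Maximum
likelihood loses efficiency on the remaining coefficient, which it must keep or
drop when it would be better to shrink it. In shrinking neighborhoods $F(\kappa)$
is exactly this loss.

Three questions remain open. For $\kappa>1$ and a fixed radius we do not know the
best constant, either in Theorem~\ref{th:main}(i) or in Theorem~\ref{th:adapt}.
The best constant in Proposition~\ref{prop:seq} is only located between $2.86$ and
$3.5$. Finally, our proofs do not cover densities that vanish on part of $\Omega$.

\begin{thebibliography}{99}\small
\bibitem[Barron and Sheu(1991)]{BS} A. Barron and C.-H. Sheu. Approximation of
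density functions by sequences of exponential families. \emph{Ann. Statist.} 19,
1991.
\bibitem[Bigot and Van Bellegem(2009)]{BVB} J. Bigot and S. Van Bellegem.
Log-density deconvolution by wavelet thresholding. \emph{Scand. J. Statist.} 36,
2009.
\bibitem[Butucea and Tsybakov(2008)]{BT} C. Butucea and A. Tsybakov. Sharp
optimality in density deconvolution with dominating bias, I. \emph{Theory Probab.
Appl.} 52, 2008.
\bibitem[Carroll and Hall(1988)]{CH} R. Carroll and P. Hall. Optimal rates of
convergence for deconvolving a density. \emph{J. Amer. Statist. Assoc.} 83, 1988.
\bibitem[Chen and Wu(2026)]{CW} J. Chen and Y. Wu. Sharp regret--Hellinger bounds
for Gaussian empirical Bayes via polynomial approximation. arXiv:2605.02070.
\bibitem[Di Marzio et al.(2026)]{DFPP} M. Di Marzio, S. Fensore, C. Passamonti and
S. Pulcini. Regularized-likelihood deconvolution with posterior-density
reconstruction. arXiv:2608.00240.
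\bibitem[Ding and Math\'e(2017)]{DM} L. Ding and P. Math\'e. Minimax rates for
statistical inverse problems under general source conditions. arXiv:1707.01706.
\bibitem[Donoho et al.(1990)]{DLM} D. Donoho, R. Liu and B. MacGibbon. Minimax
risk over hyperrectangles, and implications. \emph{Ann. Statist.} 18, 1990.
\bibitem[Efromovich(1997)]{Efr} S. Efromovich. Density estimation for the case of
supersmooth measurement error. \emph{J. Amer. Statist. Assoc.} 92, 1997.
\bibitem[Efron(2014)]{Efron14} B. Efron. Two modeling strategies for empirical
Bayes estimation. \emph{Statist. Sci.} 29, 2014.
\bibitem[Efron(2016)]{Efron16} B. Efron. Empirical Bayes deconvolution estimates.
\emph{Biometrika} 103, 2016.
\bibitem[Fan(1991)]{Fan} J. Fan. On the optimal rates of convergence for
nonparametric deconvolution problems. \emph{Ann. Statist.} 19, 1991.
\bibitem[Gross(1975)]{Gross} L. Gross. Logarithmic Sobolev inequalities.
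\emph{Amer. J. Math.} 97, 1975.
\bibitem[Hengartner(1997)]{Hen} N. Hengartner. Adaptive demixing in Poisson
mixture models. \emph{Ann. Statist.} 25, 1997.
\bibitem[Hough et al.(2006)]{HKPV} J. Hough, M. Krishnapur, Y. Peres and
B. Vir\'ag. Determinantal processes and independence. \emph{Probab. Surv.} 3,
2006.
\bibitem[Hundrieser and Manole(2026)]{HM} S. Hundrieser and T. Manole. Minimax
optimality of the NPMLE for Gaussian mixtures in Hellinger distance.
arXiv:2610.30109.
\bibitem[Itzykson and Zuber(1980)]{IZ} C. Itzykson and J.-B. Zuber. The planar
approximation, II. \emph{J. Math. Phys.} 21, 1980.
\bibitem[Jung and Gao(2026)]{JG} J. Jung and C. Gao. Sharp inequalities between
total variation and Hellinger distances for Gaussian mixtures. arXiv:2602.03202.
\bibitem[Karlin(1968)]{Kar} S. Karlin. \emph{Total Positivity}. Stanford
University Press, 1968.
\bibitem[Kim and Sen(2026)]{KS} T. Kim and B. Sen. Empirical Bayes estimation and
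inference via smooth nonparametric maximum likelihood. arXiv:2603.27843.
\bibitem[Koo and Chung(1998)]{KC} J.-Y. Koo and H.-Y. Chung. Log-density
estimation in linear inverse problems. \emph{Ann. Statist.} 26, 1998.
\bibitem[Meister(2007)]{Mei} A. Meister. Deconvolving compactly supported
densities. \emph{Math. Methods Statist.} 16, 2007.
\bibitem[Rakhmanov(1983)]{Rak} E. Rakhmanov. On the asymptotics of the ratio of
orthogonal polynomials, II. \emph{Math. USSR Sb.} 46, 1983.
\bibitem[Talagrand(1996)]{Tal} M. Talagrand. Transportation cost for Gaussian and
other product measures. \emph{Geom. Funct. Anal.} 6, 1996.
\bibitem[Wager(2015)]{Wager} S. Wager. The efficiency of density deconvolution.
arXiv:1507.00832.
\end{thebibliography}

\appendix
\section{Proofs}

From now on $C$ and $c$ are positive constants that may change from line to line.
They depend only on $M$, $B$ and the fixed parameters of the class.

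We record three elementary facts. First, by expansion in Legendre polynomials, a
polynomial $Q$ of degree at most $p$, $p\ge1$, has monomial coefficients bounded
by $C^p\|Q\|$ and satisfies
\begin{equation}\label{eq:nik}
\|Q\|_\infty\le Cp\|Q\|.
\end{equation}
Second, for densities with $\|h\|_\infty+\|h'\|_\infty\to0$,
\begin{equation}\label{eq:quad}
\KL\big(g(1+h),g(1+h')\big)=\big(\tfrac12+o(1)\big)\|h-h'\|^2 .
\end{equation}
Third, write $f=\varphi e^\psi$, so that $c\le e^{\psi(x)}\le e^{M|x|}$. The
Hermite generating function gives, for $h\in L^1(g)$,
\begin{equation}\label{eq:herm}
Kh=\sum_jy_j\,e^{-\psi}H_j,\qquad
y_j=\frac1{\sqrt{j!}}\int\mu^jhg=\int H_j\,(Kh)\,f .
\end{equation}
Hypercontractivity, $\|H_j\|_{L^q(\varphi)}\le(q-1)^{j/2}$ for $q\ge2$, then
yields
\begin{equation}\label{eq:hb}
|y_j|\le\min\Big\{\frac{M^j\int|h|g}{\sqrt{j!}},\ C3^{j/2}\|Kh\|\Big\},\qquad
\|e^{-\psi}H_j\|_{L^q(f)}\le C(q-1)^{j/2}.
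\end{equation}

\subsection*{Proof of Theorem \ref{th:spec}}

If $h$ is orthogonal to all polynomials of degree less than $p$, then $y_j=0$ for
$j<p$, and \eqref{eq:hb} gives $\|Kh\|\le C^p\|h\|/\sqrt{p!}$. If
$h=\sum_{j\le p}c_j\mu^j$, then
$\|h\|^2=\sum_jc_j\sqrt{j!}\,y_j\le C^p\sqrt{p!}\,\|h\|\,\|Kh\|$. The bounds on
$\lambda_p$ follow from the min--max principle. For the other claims we pass to a
compound kernel, as in the theory of total positivity \citep{Kar}, and show that
it is almost constant.

\paragraph{The Compound Kernel}
Put $N=p+1$. The operator $K^*K$ has kernel
$J(s,t)=\int\varphi(x-s)\varphi(x-t)f(x)^{-1}dx$ with respect to $g$. Its $N$-th
exterior power has kernel $\det[J(\mu_i,z_j)]/N!$, and its two largest eigenvalues
are $\lambda_0\cdots\lambda_p$ and $\lambda_0\cdots\lambda_{p-1}\lambda_{p+1}$.
Let $\Delta$ be the Vandermonde determinant, and let $\nu$ be the probability
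measure on $\Omega^N$ proportional to $\Delta(\mu)^2\prod_ig(\mu_i)$. Division by
$\Delta$ carries the exterior power to an operator on $L^2(\nu)$ with kernel
proportional to
\[
R(\mu,z)=\frac{\det[J(\mu_i,z_j)]}{\Delta(\mu)\Delta(z)} ,
\]
and $\Phi(\mu)\propto\det[T_j(\mu_i)]/\Delta(\mu)$ is a top eigenfunction.

Let $A=\operatorname{diag}(\mu)$ and $Y=U\operatorname{diag}(z)U^*$, with $U$ Haar
unitary. The Harish-Chandra--Itzykson--Zuber formula \citep{IZ} states that
$\det[e^{x_iz_j}]$ is a constant multiple of
$\Delta(x)\Delta(z)\E_U\exp\Tr(\operatorname{diag}(x)Y)$. Combining it with
Andr\'eief's identity and Weyl's integration formula gives
\begin{equation}\label{eq:R}
R(\mu,z)\propto\int\E_U\exp\Tr\Big\{X(A+Y)-\tfrac12(X^2+A^2+Y^2)-\psi(X)\Big\}\,dX,
\end{equation}
where $X$ ranges over $N\times N$ Hermitian matrices. So $R$ is smooth and
positive. By the Perron--Jentzsch theorem the top eigenvalue is simple and $\Phi$
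has a strict sign, which proves the last claim of the theorem.

\paragraph{The Gradient of $\log R$}
Let $\av{\cdot}$ denote expectation over $(X,Y)$ under the law proportional to the
integrand of \eqref{eq:R}. The posterior mean $m=\psi'$ is bounded by $M$, so
$D=Y-m(X)$ has operator norm at most $2M$. Integration by parts in $X$ gives
$\av{X-A-D}=0$ and $\av{(X(X-A-D))_{ii}}=N$. Hence
\[
\partial_{\mu_i}\log R=\av{X_{ii}}-\mu_i=\av{D_{ii}},\qquad
\av{(X^2)_{ii}}^{1/2}\le\sqrt N+3M .
\]
Apart from $e^{\Tr XA}$, the integrand is invariant under simultaneous unitary
conjugation of $X$ and $Y$. Differentiating along a conjugation gives
$\av{[H,D]+D\Tr(A[H,X])}=0$ for anti-Hermitian $H$, and so by linearity for all
$H$. Take $H$ to be the $(i,j)$ matrix unit and read off the $(i,j)$ entry:
\[
\av{D_{ii}-D_{jj}}=(\mu_i-\mu_j)\av{D_{ij}X_{ji}} .
\]
Averaging over $j$ and applying Cauchy--Schwarz, we obtain
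\begin{equation}\label{eq:grad1}
\big|\partial_{\mu_i}\log R-N^{-1}\av{\Tr D}\big|\le CN^{-1/2}.
\end{equation}

Next we show, with $\bar z=N^{-1}\sum_iz_i$, that
\begin{equation}\label{eq:grad2}
\big|N^{-1}\av{\Tr D}-\bar z\big|=N^{-1}|\av{\Tr m(X)}|\le CN^{-1/4}.
\end{equation}
Let $G$ have density proportional to $e^{-\Tr G^2/2}$. Given $Y$, the log-density
of $X$ relative to $G$ has gradient $A+D$, whose squared Hilbert--Schmidt norm is
at most $9M^2N$. By the inequalities of \citet{Tal} and \citet{Gross}, the squared
Wasserstein distance to a standard Gaussian is at most the relative Fisher
information. So there is a coupling with $\E\Tr(X-G)^2\le9M^2N$. By the
Hoffman--Wielandt inequality, the ordered eigenvalues $\chi_i$ of $X$ and
$\chi_i'$ of $G$ satisfy $\E\sum_i(\chi_i-\chi_i')^2\le9M^2N$.

The $\chi_i'$ have a symmetric law, with intensity
$\sum_{j<N}H_j^2\varphi\le C\sqrt N$. Also
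$|m(x)-M\operatorname{sgn}x|\le C/|x|$, because the posterior density is within a
constant factor of the density proportional to $e^{x\mu}$ on $\Omega$. Put
$t=N^{1/4}$. Then $|m(\chi_i)-M\operatorname{sgn}\chi_i'|\le C/t$ unless
$|\chi_i'|\le2t$ or $|\chi_i-\chi_i'|>t$. The expected number of such exceptions
is at most $C(t\sqrt N+N/t^2)$. This proves \eqref{eq:grad2}.

Let $S(\mu)=\sum_i\mu_i$ and $n_\mu(t)=\#\{i:\mu_i\le t\}$. Integrate
\eqref{eq:grad1} and \eqref{eq:grad2} along the segment joining the increasing
rearrangements of $\mu$ and $\mu'$. This gives
\begin{equation}\label{eq:lip}
\Big|\log\frac{R(\mu,z)}{R(\mu',z)}\Big|
\le(|\bar z|+CN^{-1/4})\,|S(\mu)-S(\mu')|
+\frac C{\sqrt N}\int_\Omega|n_\mu-n_{\mu'}|\,dt .
\end{equation}

\paragraph{Fluctuations under $\nu$}
The measure $\nu$ is determinantal, and its kernel $\pi_N$ is that of $\Pi_p$.
Thus
\[
\Var\sum_iu(\mu_i)=\frac12\iint(u(s)-u(t))^2\pi_N(s,t)^2g(s)g(t)\,ds\,dt .
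\]
We have $\iint\pi_N^2\,gg=N$, and the Christoffel--Darboux formula gives
$\iint(s-t)^2\pi_N^2\,gg\le2M^2$. Therefore $\Var S\le M^2$ and
\[
\int_\Omega\Var n_\mu(t)\,dt=\frac12\iint|s-t|\,\pi_N^2\,gg\le C\sqrt N .
\]
The bound on $\Var S$ holds for every weight on $\Omega$, including
$g(t)e^{\theta t}$. Hence $\log\E e^{\theta(S-\E S)}\le\theta^2M^2/2$ for all
$\theta$. For the uniform weight $\E S=0$, and $\nu$ has density at most $e^{2BN}$
with respect to that ensemble. It follows that
$\theta\,\E_\nu S\le2BN+\theta^2M^2/2$ for all $\theta$, so
$|\E_\nu S|\le C\sqrt N$ and $\E_\nu\bar z^2\le C/N$.

Draw $\mu,\mu',z,z'$ independently from $\nu$, and let $W_1,W_2$ be the two terms
on the right of \eqref{eq:lip}. Since $|\bar z|\le M$,
\[
\E\cosh(8W_1)-1\le C\,\E(|\bar z|+N^{-1/4})^2\;\E e^{C|S(\mu)-S(\mu')|}
\le CN^{-1/2}.
\]
Each $n_\mu(t)$ is distributed as a sum of $N$ independent Bernoulli variables
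\citep{HKPV}. Jensen's inequality in $t$ and Bennett's bound on the moment
generating function give
\[
\E\cosh(8W_2)-1\le C\int_\Omega\big(e^{C\Var n_\mu(t)/N}-1\big)\,dt\le CN^{-1/2}.
\]
The same bounds hold in the second argument of the symmetric kernel $R$. Using
$(e^y-1)^2\le2(\cosh2y-1)$ and the convexity of $\cosh$, we conclude that
$\E\{R(\mu,z)/R(\mu',z')-1\}^2\le CN^{-1/2}$.

\paragraph{Conclusion}
Fix $(\mu',z')$ for which the last bound holds conditionally. A positive multiple
of our operator is then within $\epsilon=CN^{-1/4}$ of the projection onto
constants. We may assume $\epsilon\le1/2$, since otherwise the claims are trivial.
The top eigenvalue of that multiple is at least $1-\epsilon$ and the second is at
most $\epsilon$, so $\lambda_{p+1}/\lambda_p\le2\epsilon$. Also, the sine of the
angle between $\Phi$ and $1$ is at most $2\epsilon$. By Andr\'eief's identity, the
cosine of this angle is the product of the cosines of the principal angles between
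the ranges of $E_p$ and $\Pi_p$. Hence $\|E_p-\Pi_p\|\le2\epsilon$. \qed

\subsection*{Proof of Lemma \ref{lem:lik}}

We compare norms through the Hermite expansion, a standard device for Gaussian
mixtures; see, for example, \citet{JG}. We may assume that $n$ is large. Put
$u=Kh$. Interpolating between the two bounds on $y_j$ in \eqref{eq:hb} gives
\[
u=\sum_jc_jw_j,\qquad |c_j|\le C\delta^{19/20},\qquad
w_j=3^{j/2}\big(M^j/\sqrt{j!}\big)^{1/20}e^{-\psi}H_j,
\]
and $\sum_j\|w_j\|_{L^q(f)}\le C_q$ for every $q$. This does not use $\int hg=0$,
and taking $h=T_j$ proves the bound on $\int U_j^4f$.

By the Marcinkiewicz--Zygmund and Markov inequalities, with probability
$1-O(n^{-2})$,
\[
\Pn\Big(\sum_j|w_j|\Big)^3\le C,\qquad
\sum_{i,j}|\Pn w_iw_j-\E w_iw_j|\le n^{-9/20}.
\]
On this event $\Pn|u|^3\le C\delta^{57/20}$ and
$|\Pn u^2-\delta^2|\le C\delta^{19/10}n^{-9/20}$ for all $h$ at once. Both are at
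most $C(\delta^2+1/n)^{5/4}$ when $\delta\le1$. Now (b) follows from
$\log(1+u)\le u-u^2/2+u^3/3$, valid for $u>-1$, and from Taylor's theorem for
$u\ge-1/2$.

For (a), split \eqref{eq:herm} at $j_0=\lceil8\log n/\log\log n\rceil$, noting that
$y_0=0$. The tail is dominated by the fixed function
$\sum_{j>j_0}2M^je^{-\psi}|H_j|/\sqrt{j!}$, whose norm is at most $n^{-3}$. Its
empirical mean is at most $1/n$ with probability at least $1-n^{-2}$. The head
lies in the span of $e^{-\psi}H_1,\dots,e^{-\psi}H_{j_0}$. Every $e$ in this span
has mean zero, and its coefficients $\int H_jef$ are at most $C3^{j/2}\|e\|$. So
$\|e\|_{L^q(f)}\le C_q^{j_0}\|e\|=n^{o(1)}\|e\|$. Take an orthonormal basis
$(e_i)$ of the span, truncate at $n^{1/4}$, and apply Bernstein's inequality. This
gives $\max_i|\Pn e_i|\le4\sqrt{\log n/n}$ with probability $1-O(n^{-2})$, and (a)
follows by Cauchy--Schwarz.

By (a) and (b), $\ell(h)\le CL-\delta^2/4$ whenever $\delta$ is at most a small
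constant $\delta_0$. If $\delta>\delta_0$, concavity gives
$\ell(h)\le(\delta/\delta_0)\ell(\delta_0h/\delta)\le CL-\delta_0^2/4$, since the
last quantity is negative. This proves (c). \qed

\subsection*{Proof of Lemma \ref{lem:match}}

Consider the map $Q\mapsto Q+\Pi_p\{z-E_p(e^{w+Q}-1)\}$ on polynomials of degree
at most $p$ with $\|Q\|\le2s$. By \eqref{eq:nik},
$\|w+Q\|_\infty\le C\epsilon$, so $e^{w+Q}-1=w+Q+O(\epsilon s)$ in $L^2(g)$. By
Theorem~\ref{th:spec}, the image of $Q$ is $z-\Pi_pw+O(\epsilon s)$. The ball is
thus mapped into itself, and Brouwer's theorem gives a fixed point. As $\Pi_p$ is
injective on the range of $E_p$, this point solves $E_ph=z$, and it satisfies the
stated bounds.

Let $Q,Q'$ be any two solutions. Then $e^{w+Q}-e^{w+Q'}=(Q-Q')u$ for a bounded
$u>0$, and this function is orthogonal to $T_0,\dots,T_p$. By Andr\'eief's
identity,
\[
\det\Big[\int T_i\,\mu^jug\Big]_{i,j=0}^p
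=\int_{\mu_0<\dots<\mu_p}\det[T_j(\mu_i)]\,\Delta(\mu)\prod_iu(\mu_i)g(\mu_i)\,d\mu .
\]
This is nonzero by Theorem~\ref{th:spec}, so $Q=Q'$. \qed

\subsection*{Proof of Theorem \ref{th:risk}}

Put $w=-(I-\Pi_p)\tau$. By the hypothesis and \eqref{eq:nik},
$\|w\|_\infty+pb\to0$. The members of $\cM_p$ are the densities $g(1+h)$ with
$h=e^{w+Q}-1$ and $\deg Q\le p$. Define
\[
Z=\sum_{j=1}^p\lambda_j^{-1/2}(\Pn U_j)\,T_j,\qquad
\zeta^2=\lambda_p^{-2}\sum_{j>p}\lambda_j(\Pn U_j)^2 .
\]
Theorem~\ref{th:spec} gives $\E\|Z\|^2\sim V$ and $\E\zeta^2=o(V)$. Since
$\lambda_p\ge1/n$, the bound on $\int U_j^4f$ gives $\E\|Z\|^4\le CV^2$. We work
on $\cA$ until the last step.

\paragraph{Localization}
Suppose that $t\ge L$ and $p^2t/\lambda_p\to0$. If $g(1+h)\in\cM_p$ and
$\ell(h)\ge-t$, Lemma~\ref{lem:lik}(c) gives $\|Kh\|^2\le Ct$. By the uniqueness
in Lemma~\ref{lem:match}, $h$ is the solution constructed there for $z=E_ph$.
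Therefore
\begin{equation}\label{eq:loc}
\|E_ph\|^2\le Ct/\lambda_p,\qquad \|h\|_\infty\to0,\qquad
h=E_ph+w+o(b+\|E_ph\|).
\end{equation}
In particular, the corresponding polynomials form a compact set.

We have $\|KZ\|^2=\Pn KZ$ and $\|KZ\|\ge n^{-1/2}\|Z\|$. So
Lemma~\ref{lem:lik}(a), applied to $Z/\|Z\|$, gives $\|KZ\|^2\le CL$. Thus
$p^2\|Z\|^2\le Cp^2V\log^2n\to0$. Lemma~\ref{lem:match} provides
$g(1+h^\circ)\in\cM_p$ with $E_ph^\circ=Z$ and $\|h^\circ\|\le C(b+\|Z\|)$. With
$t_0=L+\lambda_{p+1}b^2$, Lemma~\ref{lem:lik}(a,b) gives
\begin{equation}\label{eq:comp}
\|Kh^\circ\|^2\le Ct_0,\qquad \ell(h^\circ)\ge-Ct_0 .
\end{equation}
Since $p^2t_0/\lambda_p\to0$, a global maximizer $\hat h$ exists and satisfies
\eqref{eq:loc} with $t=Ct_0$. In particular, $\hat g_p=g(1+\hat h)$.

\paragraph{Expansion}
For $h\in L^2(g)$ with mean zero, put $h^\perp=(I-E_p)h$. Then
\[
\Pn Kh-\tfrac12\|Kh\|^2=\tfrac12\|KZ\|^2-\tfrac12\|K(E_ph-Z)\|^2
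+\Pn Kh^\perp-\tfrac12\|Kh^\perp\|^2,
\]
and $|\Pn Kh^\perp|\le\lambda_p\zeta\|h\|$. Apply Lemma~\ref{lem:lik}(b) to both
sides of $\ell(\hat h)\ge\ell(h^\circ)$ and divide by $\lambda_p$. For
$d=\|E_p\hat h-Z\|$ this gives
\[
d^2\le2\zeta(\|\hat h\|+\|h^\circ\|)
+\frac{\lambda_{p+1}}{\lambda_p}\|h^\circ\|^2+\frac{Ct_0^{5/4}}{\lambda_p}.
\]
The last term is $o(b^2+V)$, and $\|\hat h\|\le C(b+\|Z\|+d)$. Hence
$\E d^21_\cA=o(b^2+V)$, and
\begin{equation}\label{eq:exp}
\hat h=w+Z+e,\qquad \E\|e\|^21_\cA=o(b^2+V).
\end{equation}
Theorem~\ref{th:spec} shows that $|\int wZg|=o(b\|Z\|)$. The fourth moment bound
shows that $\E\|Z\|^21_{\cA^c}=o(V)$. Finally, the loss is $O(\log n)$ on $\cA^c$,
which contributes $o(1/n)=o(V)$. The theorem now follows from \eqref{eq:quad}.
\qed

\subsection*{Proof of Theorem \ref{th:main}}

\paragraph{Preliminaries}
By \eqref{eq:nik}, $\sum_{j\le p}P_j^2\le Cp^2$. Summing over dyadic blocks, the
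tail $\tau_{>p}=\sum_{j>p}\gamma_jP_j$ satisfies
$\|\tau_{>p}\|_\infty^2\le C\|\tau\|_a^2\sum_{j>p/2}j/a_j^2$. Also $p/a_p\to0$.
So the class lies in a fixed $\cD_B$ and satisfies the approximation hypothesis of
Theorem~\ref{th:risk} uniformly. The other hypothesis holds for $p\le\bar p_n$,
because $\bar p_n\le\log n$ for large $n$.

The $\lambda_j(g)$ are the min--max values of the quotient
$\int(\varphi*u)^2f^{-1}\big/\int u^2g^{-1}$. Writing $\omega=\omega(\rho_n)$, we
obtain, for $g=g_\tau$,
\begin{equation}\label{eq:cmp}
e^{-\omega}\le\frac{\lambda_j(g)}{\lambda_j(g_0)}\le e^\omega,\qquad
b_p^2\le\Big\|\frac g{g_0}\Big\|_\infty
\frac{\rho_n^2-\|\tau_{\le p}\|_a^2}{a_{p+1}^2}\le e^\omega\beta_{p+1}.
\end{equation}

In \eqref{eq:k}, $x_j\to0$ for each fixed $j$, and $x_j/x_{j+1}\le Cj^{-1/4}$.
Hence $k\to\infty$. The choice of $k$ implies $x_{k-1}x_k\le1\le x_kx_{k+1}$, so
\[
x_{k-1}\to0,\qquad x_{k+1}\to\infty .
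\]
Passing to a subsequence, we may assume $x_k\to v\in[0,\infty]$. We set
$r_\kappa(0)=\kappa^{-2}$ and $r_\kappa(\infty)=1$.

Any $p\le k$ with $V_p=o(k^{-10})$ satisfies $p\le\bar p_n$ for large $n$. This is
clear if $\log n\le k^2$, and otherwise $V_k\le C^kk!/n\le n^{-1/2}$.

\paragraph{Upper Bound in (i)}
If $\kappa>1$, then $\beta_k$ is exponentially small in $k$. We may therefore use
$p=k-1$, and also $p=k$ when $v<\infty$. If $\kappa=1$, we use $p=k-50$, for which
$V_p=o(k^{-10}\beta_k)$ and $\beta_{p+1}\sim\beta_k$. In either case
Theorem~\ref{th:risk} and \eqref{eq:cmp} give
\[
\RML(\rho_n)\le\tfrac12\beta_k
\big(e^{\omega(\rho)}\min\{1,v+\kappa^{-2}\}+o(1)\big).
\]

\paragraph{Lower Bound in (i)}
We show that
\begin{equation}\label{eq:lower}
R_n^*(\rho_n)\ge\tfrac12\beta_k\big(r_\kappa(v)-o(1)\big).
\end{equation}
We use the following observation. For a prior on finitely many densities $g(1+h)$
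with $\|h\|_\infty\to0$, the Bayes estimator is the posterior mean. By
\eqref{eq:quad}, the Bayes risk is $\frac12+o(1)$ times the Bayes risk for
estimating $h$ under squared $L^2(g)$ error.

Work at $g=g_0$. By Theorem~\ref{th:spec} we may choose signs so that
$\|T_k-P_k\|\to0$. Fix a small $\eta>0$ and put $\alpha=(1-\eta)\sqrt{\beta_k}$.
For $|\theta|\le1$ and $\iota=\pm1$, apply Lemma~\ref{lem:match} with $p=k$ and
\[
z=\alpha\theta T_k,\qquad
w=\alpha\iota\kappa^{-1}\sqrt{1-\theta^2}\,P_{k+1}.
\]
The resulting polynomial $Q$ has degree at most $k$ and equals
$\alpha\theta P_k+o(\alpha)$. So $\|w+Q\|_a\le(1-\eta+o(1))\rho_n$, and
$g_0(1+h)$ belongs to the class. Moreover $h=\alpha\theta P_k+w+o(\alpha)$, and
\[
\big\|Kh-\alpha\theta\sqrt{\lambda_k}\,U_k\big\|^2\le C\lambda_{k+1}\beta_k=o(1/n).
\]
If $v>0$, Lemma~\ref{lem:lik}(b) shows that, under $g_0$,
\[
n\ell(h)=t\theta\xi_n-t^2\theta^2/2+o_P(1),\qquad
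t=(1-\eta)/\sqrt v,\qquad \xi_n=\sqrt n\,\Pn U_k .
\]
When $v<\infty$, Lyapunov's theorem gives $\xi_n\Rightarrow\mathcal N(0,1)$. When
$v=\infty$, we have $t=0$. So the likelihood ratios converge to those for
observing $t\theta+\xi$, which carries no information about $\iota$.

Give $\theta$ a finitely supported prior and let $\iota$ be an independent fair
sign. By Fatou's lemma, the limit inferior of the Bayes risk divided by
$\alpha^2/2$ is at least the Bayes risk for $\theta$ in the limit experiment plus
$\kappa^{-2}\E(1-\theta^2)$. By the minimax theorem, the supremum of this quantity
over priors is $r_\kappa(t^{-2})\ge r_\kappa(v)$. If $v=0$, we use only $\theta=0$
and get $\kappa^{-2}$ in the same way. Letting $\eta\to0$ proves \eqref{eq:lower},
and hence the bound on the ratio in (i).

\paragraph{The Size of $F$}
Taking $\theta=0$ gives $r_\kappa\ge\kappa^{-2}$, so $F(\kappa)\le\kappa^2$. At
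noise variance $v$, the uniform prior on $\pm\sqrt{sv}$ has Bayes risk
\begin{equation}\label{eq:two}
vse^{-s/2}\,\E\operatorname{sech}(\sqrt s\,\xi)\ge v\,q(s),\qquad
q(s)=\frac{se^{-s/2}}{\sqrt{1+s}},
\end{equation}
because $\operatorname{sech}y\ge e^{-y^2/2}$. Let $\kappa>1$ and $y=\kappa^{-2}$.
As $r_\kappa$ is nondecreasing, it suffices to consider $v+y\le1$. Take $s=0.8$,
for which $q(s)>0.399$, and put $u=y/(v+y)$. Since $vy/(v+y)\le u(1-u)$,
\[
\frac{r_\kappa(v)}{v+y}\ge\frac{0.399v+y(1-0.8v)}{v+y}
\ge0.399-0.199u+0.8u^2>0.386>\frac1{2.6}.
\]

\paragraph{Boundedness of the Ratio}
By (i) and a subsequence argument, it remains to treat bounded $n\rho^2$. Then
$\hat g_0=g_0$ has risk $O(\rho^2)$. The two densities $g_{\pm\rho P_1/a_1}$ are at
squared Hellinger distance at least $c\rho^2$, while their $n$-sample laws have
bounded $\chi^2$ divergence. Since KL dominates squared Hellinger distance, Le
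Cam's two-point bound gives $R_n^*(\rho)\ge c\rho^2$.

\paragraph{Proof of (ii)}
Fix $v\in(0,\infty)$, and use the singular system of $g_0$. Let $k\to\infty$ so
slowly that $a_k$, $\lambda_k^{-1}$ and
$\max_{j\le k}(\|T_j\|_\infty+\|U_j\|_\infty)$ are at most $\log n$. Define
$\rho_n$ by $x_k=v$. Then $n\rho_n^2\to\infty$ and $\rho_n^2=n^{-1+o(1)}$.

We first bound the risk of each $\hat g_p$ from below. If $k<p\le\bar p_n$,
Theorem~\ref{th:risk} at $g_0$ gives a risk much larger than $\beta_k$. If $p=k$,
the same theorem at $\tau=\sqrt{\beta_{k+1}}P_{k+1}$ gives
$\frac12\beta_k(v+\kappa^{-2}+o(1))$. If $p<k$, take $\tau=\sqrt{\beta_k}P_k$,
$g=g_\tau$ and $w=-(I-\Pi_{k-1})\tau$, so that $\|w\|^2\sim\beta_k$. The loss of
any member of $\cM_{k-1}$ has the form $\int(e^{w+Q}-1-w-Q)g$. This is convex in
$Q$, and equals $(\frac12+o(1))(\|w\|^2+\|Q\|^2)$ on $\|Q\|\le\|w\|$. So it is at
least $(\frac12-o(1))\beta_k$ for all $Q$. Altogether,
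\[
\RML(\rho_n)\ge\tfrac12\beta_k\big(\min\{1,v+\kappa^{-2}\}-o(1)\big).
\]

We now construct an estimator attaining \eqref{eq:lower}. Form $Z$ as in the proof
of Theorem~\ref{th:risk}, with $p=k$ and the singular system of $g_0$. Under
$g_\tau$, we have $\E Z=E_k(g_\tau/g_0-1)=E_k\tau+O(\rho_n^2)$, and the $j$-th
coefficient of $Z$ has variance $(1+o(1))V_j$. Let $\tilde\tau$ be the polynomial
of degree at most $k$ with $E_k\tilde\tau=Z$. By Theorem~\ref{th:spec}, uniformly
over the class,
\[
\tilde\tau=\tau_{\le k}+\sqrt{V_k}\,\xi_nP_k+o(\sqrt{\beta_k})
\quad\text{in mean square},\qquad \xi_n\Rightarrow\mathcal N(0,1).
\]
Let $\delta$ attain $r_\kappa(v)$. It is the posterior mean for a least favorable
prior on $[-1,1]$, so it is bounded and Lipschitz. Obtain $\hat\tau$ from
$\tilde\tau$ by replacing the coefficient $y$ of $P_k$ with
$\sqrt{\beta_k}\,\delta(y/\sqrt{\beta_k})$. With
$\theta=\gamma_k/\sqrt{\beta_k}$, we have
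$\|\tau_{>k}\|^2\le(1-\theta^2)\beta_{k+1}$. Hence
$\E\|\hat\tau-\tau\|^2\le\beta_k(r_\kappa(v)+o(1))$.

Use $g_{\hat\tau}$ if $\|\hat\tau\|_\infty\le n^{-1/4}$, and $g_0$ otherwise. By
Hoeffding's inequality the second case has probability $O(n^{-2})$. So
\eqref{eq:quad} gives $R_n^*(\rho_n)\le\frac12\beta_k(r_\kappa(v)+o(1))$. Choosing
$v$ to nearly attain $F(\kappa)$ proves (ii).

\paragraph{Proof of (iii)}
The case $\rho=0$ follows from (i). Let $\rho>0$. Then
$\log x_j=\log j!-\log n+O(j)$, for any $\kappa$, so $k\sim\log n/\log\log n$.
Since $g_\tau/g_{\tau_{\le p}}\to1$ uniformly, \eqref{eq:cmp} gives
\begin{equation}\label{eq:bias}
\sup_\tau b_p^2\le(\Lambda(\rho)+o(1))/a_k^2\qquad\text{when }p=k-O(1).
\end{equation}
Theorem~\ref{th:risk} with $p=k-50$ now gives the upper bound.

For the lower bound, fix $\eta>0$ and a polynomial $\tau$ with $\|\tau\|_a<\rho$.
Such $\tau$ suffice to approach the supremum defining $\Lambda(\rho)$. Put
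$g=g_\tau$ and $u=g/g_0$. Let $\nu_0$ be the arcsine law on $\Omega$, and choose a
polynomial $\chi$ with $\int\chi^2d\nu_0=1$ and
$\int\chi^2u\,d\nu_0\ge\max u-\eta$. Let $d\to\infty$ so slowly that $d=o(k)$ and
$a_{k+2d}\sim a_k$. Set
\[
w=\alpha\chi P_{k+d+1+\deg\chi},\qquad
\alpha^2=(1-\eta)(\rho^2-\|\tau\|_a^2)/a_k^2 .
\]
Since $g_0>0$ on $\Omega$, the measures $P_j^2g_0$ converge weakly to $\nu_0$
\citep{Rak}. For large $n$, the function $w$ involves only those $P_j$ with
$k+d<j\le k+2d$. Therefore
\[
\|w\|_a^2\to(1-\eta)(\rho^2-\|\tau\|_a^2),\qquad
\int w^2g\ge\alpha^2(\max u-\eta-o(1)).
\]
Approximating $u$ uniformly by polynomials of degree $d$ shows that
$\|\Pi_kw\|=o(\alpha)$ in $L^2(g)$.

Apply Lemma~\ref{lem:match} at $g$ with $p=k$, $z=0$ and $\pm w$. It gives
$\|Q_\pm\|=o(\alpha)$, so $\|Q_\pm\|_a=o(1)$ and both densities $g(1+h_\pm)$ belong
to the class. Also $h_\pm=\pm w+o(\alpha)$, and
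$n\|Kh_\pm\|^2\le Cn\lambda_{k+1}\beta_k\to0$. The two $n$-sample laws thus merge
in total variation, and the Bayes risk of the uniform prior is
$(\frac12+o(1))\int w^2g$. Let $\eta\to0$ and optimize over $\tau$. \qed

\subsection*{Proof of Theorem \ref{th:adapt}}

Put $t=\log^3n/n$, and let $q$ be the least integer with
$x_{q+1}\ge\log^{-5/2}n$. Since $k\sim\log n/\log\log n$ and
$x_j/x_{j+1}\le Cj^{-1/4}$, we have $k-12\le q\le k$ for large $n$. Also
$V_q<\beta_q\log^{-5/2}n$ and $q^2\beta_q\to0$. So Theorem~\ref{th:risk} applies
to all degrees from $q'=q-3$ to $q$, with $V=o(\beta_k)$. Moreover,
\[
t/\lambda_{q'}\le Ck^{-3/4}\beta_k\log^{1/2}n=o(\beta_k).
\]

On $\cA$, the supremum of $\ell$ over all densities lies in $[0,CL]$. By
\eqref{eq:comp} and \eqref{eq:cmp}, some member of $\cM_q$ has
$\ell\ge-C(L+1/(nx_{q+1}))=-o(t)$. Hence $\hat p\le q$.

Suppose that $\hat p\le q'$. Then $\cM_{\hat p}\subset\cM_{q'}$, and the supremum
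of $\ell$ over $\cM_{\hat p}$ is at least $-t$. Apply \eqref{eq:loc} in degree
$q'$, with $2t$ in place of $t$. It shows that a maximizer $\hat h$ over
$\cM_{\hat p}$ exists, with $\|\hat h\|_\infty\to0$ and
$\|\hat h\|\le b_{q'}+o(\sqrt{\beta_k})$.

For each of the three remaining values of $\hat p$, \eqref{eq:exp} bounds
$\|\hat h\|$ by $b_{q'}$ plus a term whose mean square on $\cA$ is $o(\beta_k)$.
The event $\cA^c$ contributes $O(n^{-2}\log n)=o(\beta_k)$. So the risk is at most
$\frac12b_{q'}^2+o(\beta_k)$, uniformly over the class. By \eqref{eq:cmp} and
\eqref{eq:lower} this is $O(R_n^*(\rho))$. If $\kappa=1$, then \eqref{eq:bias} and
Theorem~\ref{th:main}(iii) give the sharp constant. \qed

\subsection*{Proof of Proposition \ref{prop:seq}}

As in \citet{DLM}, we inscribe a hyperrectangle in the ellipsoid. Rescale so that
the best truncation risk is $1$, and put $S_j=v_1+\dots+v_j$. Then
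$\beta_j\ge1-S_{j-1}$ and $S_\infty\ge1$. Let $s=0.7$ and $y=1-e^{-1/s}$. Let $l_j$
be the length of $[S_{j-1},S_j]\cap[0,y]$, and give the $\gamma_j$ independent
fair signs, with $\gamma_j^2=sl_j$. This prior is supported on the ellipsoid,
because
\[
\sum_j\frac{sl_j}{\beta_j}\le s\int_0^y\frac{dx}{1-x}=1 .
\]
The function $q(s)/s$ in \eqref{eq:two} is decreasing. So the Bayes risk is at
least $\sum_jv_jq(sl_j/v_j)\ge q(s)y>0.378\cdot0.76>1/3.5$.

For the second claim, let $\sigma\to\infty$, so that $v_j\to1$. Take
$\kappa=e^\epsilon$, $u=2.45$ and $C^2=(u-1)^2/(2\epsilon)$, and then let
$\epsilon\to0$. Multiplied by $\epsilon$, the best truncation risk tends to
\[
\min_{t\ge0}\big\{t+\tfrac12(u-1)^2e^{-2t}\big\}=\log(u-1)+\tfrac12>0.871 .
\]
The linear rule with weights $(1-\kappa^j/u)_+$ has risk at most
$\sum_j(1-\kappa^j/u)_+^2+C^2/u^2$. Multiplied by $\epsilon$, this tends to
$\log u-1+1/u<0.3043$. The ratio exceeds $2.86$. \qed

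\subsection*{Proof of Proposition \ref{prop:herm}}

We have $H_j'=\sqrt j\,H_{j-1}$, and the $H_j$ are uniformly bounded on compact
sets by Cram\'er's inequality. So for $\tau\in\mathcal H$ and $p\ge1$,
\[
\|\tau^{(p)}\|_\infty^2\le C^pp!\sum_{j\ge p}\binom jp\kappa^{-2j}\le C^pp! .
\]
The class thus lies in some $\cD_B$, and Taylor polynomials of degree $p$
approximate $\tau$ uniformly to within $C^p/\sqrt{p!}$. Theorem~\ref{th:risk}
bounds the risk of $\hat g_p$ by $C^p(1/p!+p!/n)$. This is $n^{-1/2+o(1)}$ for the
stated $p$.

Conversely, by the bound on monomial coefficients, there is $C_1$ such that every
polynomial of degree at most $p+1$ with norm at most
$2\alpha=2C_1^{-p}/\sqrt{p!}$ lies in $\mathcal H$. Fix $\eta>0$ and choose $p$
with $p!=n^{1/2+\eta+o(1)}$. Apply Lemma~\ref{lem:match} at $g_0$ with $z=0$ and
$w=\pm\alpha P_{p+1}$. This gives two members of the class with
$h_\pm=\pm\alpha P_{p+1}+o(\alpha)$ and
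$n\|Kh_\pm\|^2\le Cn\lambda_{p+1}\alpha^2\to0$. As in the proof of
Theorem~\ref{th:main}(iii), the minimax risk is at least
$(\frac12-o(1))\alpha^2=n^{-1/2-\eta+o(1)}$. \qed

\subsection*{Proof of Proposition \ref{prop:line}}

For a small fixed $\alpha>0$ and all $0<\beta\le\alpha$, the function
$\alpha\mu^3-\beta\mu^4$ lies in $\mathcal H$. As $\beta\to0$, the corresponding
density has a global mode $\mu_\beta\sim3\alpha/(4\beta)$ that depends
continuously on $\beta$. The second derivative of the log-density at the mode is
asymptotic to $-3\alpha\mu_\beta$. By Laplace's method, $\mu-\mu_\beta\to0$ in
probability.

Fix an integer $m$. Choose $\delta>0$ so small that the densities of
$\mathcal N(i\delta,1)^{\otimes n}$, $1\le i\le m$, have a pointwise minimum with
integral greater than $1/2$. Let $g_i$ be the density above whose mode is
$t+i\delta$. For large $t$, the $n$-sample densities under $g_1,\dots,g_m$ also
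have a minimum with integral greater than $1/2$. Moreover, there are disjoint
intervals $I_i$ with $\int_{I_i}g_i\ge1/2$. For any density $\hat g$,
\[
\frac1m\sum_i\KL(g_i,\hat g)\ge-\frac1{2m}\sum_i\log\int_{I_i}\hat g-\log2
\ge\tfrac12\log m-\log2 .
\]
The Bayes risk of the uniform prior is therefore at least
$\frac14\log m-\frac12\log2$, and $m$ is arbitrary. \qed

\end{document}
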